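\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\met}{\langle\cdot,\cdot\rangle}
\DeclareMathOperator\diver{div}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\sect{Sect}
\DeclareMathOperator\ric{Ric}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\tr{tr}

\begin{document}
\title[Sharp bound for the asymptotic Dirichlet problem]{The sharp curvature lower bound in the asymptotic Dirichlet problem for the minimal hypersurface equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
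\subjclass[2020]{58J32, 53C21, 31C45}
\keywords{minimal graph equation, Dirichlet problem, Hadamard manifold, volume growth}

\begin{abstract}
We solve the Dirichlet problem at infinity on a Cartan-Hadamard manifold under an upper bound for the radial curvatures and an integral condition on the volumes of balls. The operators treated include the minimal graph operator, the Laplacian and the $p$-Laplacian. If $\sect\le-1$, the condition is
\[
\int^\infty e^{-r}\log\log\Vol B(o,r)\,dr<\infty,
\]
and we show that this test is sharp in every dimension $n\ge3$. In particular, with $\rho=d(o,\cdot)$, the problem is solvable if
\[
-\exp\bigl(e^{\rho}/\rho^{1+\varepsilon}\bigr)\le\sect\le-1
\]
outside a compact set for some $\varepsilon>0$, and may be unsolvable if $\varepsilon=0$. The lower bounds previously known to suffice, even for the Laplacian, grow more slowly than $e^{2\rho}$ in absolute value.
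\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$, and let $\bar M=M\cup M(\infty)$ be its compactification in the cone topology \cite{EO}. We fix $o\in M$ and write $\rho=d(o,\cdot)$. This paper concerns the operators
\begin{equation}\label{M_equ}
\cQ[u]=\diver\bigl(\cA(|\nabla u|^2)\nabla u\bigr).
\end{equation}
The \emph{asymptotic Dirichlet problem} for $\cQ$ with data $\theta\in C(M(\infty))$ asks for a function $u\in C(\bar M)$ with $\cQ[u]=0$ in $M$ and $u=\theta$ on $M(\infty)$. Our aim is to find out how fast the curvature may tend to $-\infty$ before solvability is lost.

The class of operators is that of Casteras, Holopainen and Ripoll \cite{CHR}. Thus $\cA$ is smooth and positive on $(0,\infty)$, $t\cA(t^2)\to0$ as $t\to0+$, and
\begin{equation}\label{growth}
\cA(t)\le A_0t^{(p-2)/2},\qquad-\frac1{2t}<\cB(t):=\frac{\cA'(t)}{\cA(t)}\le\frac{B_0}t
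\end{equation}
with constants $A_0>0$, $p\ge1$ and $B_0>-1/2$. Solutions, subsolutions ($\cQ[u]\ge0$) and supersolutions ($\cQ[u]\le0$) are understood weakly in $W^{1,p}_{\rm loc}$. In all existence results we also assume, as in \cite{CHR}, that
\begin{itemize}
\item[(A)] $M$ is the union of increasing domains $\Omega_k\Subset M$ in which the Dirichlet problem for $\cQ$ is solvable for all continuous boundary values;
\item[(B)] every locally uniformly bounded sequence of continuous solutions has a subsequence converging locally uniformly to a solution.
\end{itemize}
All of this holds, with $B_0=0$, for the \emph{minimal graph equation}
\[
\diver\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0,
\]
and, with $B_0=(p-2)/2$, for the $p$-Laplace equation, $1<p<\infty$; see \cite[Section 1]{CHR}.

For the Laplacian and pinched negative curvature, the problem was solved by Anderson \cite{And}, using a convexity criterion of Choi \cite{Choi}, and by Sullivan \cite{Sul}. Anderson and Schoen \cite{AS} gave a proof by explicit barriers. Keeping the assumption $\sect\le-1$, Borb\'ely \cite{Bor1} weakened the lower bound to $-e^{\lambda\rho}$ with $\lambda<1/3$. Hsu \cite{Hs} reached $\ric\ge-h(\rho)^2e^{2\rho}$, where $h$ is non-increasing and $\int^\infty th(t)\,dt<\infty$; see also Ji \cite{Ji}. Comparable bounds were obtained by Holopainen and V\"ah\"akangas \cite{HoVa} for the $p$-Laplacian and by Ripoll and Telichevesky \cite{RT} for a class containing the minimal graph operator.

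To quote the main result of \cite{CHR}, we associate to a smooth function $a\colon[0,\infty)\to[0,\infty)$ the solution $f_a$ of
\[
f_a''=a^2f_a,\qquad f_a(0)=0,\qquad f_a'(0)=1.
\]

\begin{Thm}\cite[Theorem 1.6]{CHR}\label{ThmCHR}
Suppose that $-b(\rho)^2\le\sect\le-a(\rho)^2$, where $a$ and $b$ satisfy the assumptions of \cite[Section 2]{CHR}. These require in particular that $b>0$ and that, as $t\to\infty$,
\begin{equation}\label{CHRcond}
\frac{C_1}t\le a(t)\le C_2,\qquad\frac{b'(t)}{b(t)^2}\to0,\qquad\frac{t^{1+C_4}b(t)}{f_a'(t)}\to0,
\end{equation}
with positive constants $C_i$. Define $\phi_1>1$ by $\phi_1(\phi_1-1)=C_1^2$. If $B_0<\frac12((n-1)\phi_1-1)$, the asymptotic Dirichlet problem for $\cQ$ is uniquely solvable for all continuous data.
\end{Thm}

Its two model cases are
\begin{gather}
-\rho^{-2-\varepsilon}e^{2k\rho}\le\sect\le-k^2,\label{old1}\\
-\rho^{2\phi-4-\varepsilon}\le\sect\le-\phi(\phi-1)/\rho^2.\label{old2}
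\end{gather}
Later work treated upper bounds of order $-1/(\rho^2\log\rho)$ \cite{CHR1}, upper bounds tending to $-\infty$ \cite{CHR2}, and pointwise pinched curvature \cite{CHH}; see the survey \cite{He}. As far as we know, the exponents $2k$ and $2\phi-4$ in \eqref{old1} and \eqref{old2} have not been improved for any of these operators.

Some lower bound is needed if $n\ge3$. This was shown by Ancona \cite{Anc} and Borb\'ely \cite{Bor2} for the Laplacian, and by Holopainen and Ripoll \cite{HR} for the operators \eqref{M_equ}. However, by an estimate of Holopainen quoted in \cite[Section 1]{CHR2}, the curvature in Borb\'ely's example falls below $-\exp(\frac12e^{2\rho})$, which is very far from \eqref{old1}. Our first two results close this gap.

\begin{Thm}\label{thm1}
Suppose that the radial sectional curvatures of $M$ are at most $-k^2$ outside a compact set, where $k>0$, and that
\begin{equation}\label{loglog}
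\int^\infty e^{-kr}\log\log\Vol B(o,r)\,dr<\infty.
\end{equation}
Then the asymptotic Dirichlet problem for $\cQ$ is uniquely solvable for all continuous data. Condition \eqref{loglog} holds if $\ric\ge-e^{\omega(\rho)}$ outside a compact set, where $\omega\ge0$ is non-decreasing and $\int^\infty e^{-kr}\omega(r)\,dr<\infty$.
\end{Thm}

Here a sectional curvature is called radial if its plane contains $\nabla\rho$.

\begin{Thm}\label{ThmSharp}
Let $n\ge3$, and let $\omega\colon[0,\infty)\to[0,\infty)$ be non-decreasing, with $\omega(r)/r\to\infty$ and
\[
\int^\infty e^{-r}\omega(r)\,dr=\infty.
\]
Then there are an $n$-dimensional Cartan-Hadamard manifold $M$ with $\sect\le-1$ and a function $\theta\in C(M(\infty))$ such that
\begin{itemize}
\item[(a)] $\sect\ge-e^{\omega(\rho)}$ outside a compact set, and $\log\log\Vol B(o,r)\le\omega(r)$ for large $r$;
\item[(b)] for every operator $\cQ$ as in \eqref{M_equ} and \eqref{growth}, the asymptotic Dirichlet problem with data $\theta$ has no solution.
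\end{itemize}
\end{Thm}

The bounds in the abstract correspond to $\omega(r)=e^r/r^{1+\varepsilon}$ for large $r$.

Theorem~\ref{thm1} is a special case of our main theorem, in which the upper bound $-a^2$ is arbitrary. Write $f=f_a$. Since $ff'$ is an increasing homeomorphism of $[0,\infty)$, we can define continuous functions $V(r)>1$ and $R(r)>r$, for $r\ge1$, by
\begin{equation}\label{VR}
V(r)=\log\Bigl(e+\frac{f'(r)^n}{f(r)^n}\Vol B(o,r)\Bigr),\qquad(ff')\bigl(R(r)\bigr)=V(r)\,(ff')(r).
\end{equation}
We also set $\phi_a=\liminf_{t\to\infty}tf'(t)/f(t)\in[1,\infty]$.

\begin{Thm}\label{ThmMain}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$ whose radial sectional curvatures are at most $-a(\rho)^2$. Suppose that
\begin{equation}\label{maincond}
\int_1^\infty\frac{R(r)f'(r)}{f(r)^2}\,dr<\infty.
\end{equation}
If $B_0<\frac12((n-1)\phi_a-1)$, the asymptotic Dirichlet problem for $\cQ$ is uniquely solvable for all continuous data.
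\end{Thm}

No pointwise lower bound for the curvature is assumed. Theorem~\ref{ThmMain} contains Theorem~\ref{ThmCHR} (Example~\ref{ex3}), and it raises the exponent in \eqref{old2} by $4(\phi-1)^2$:

\begin{corollary}\label{cor_quad}
Let $\phi>1$ and $\varepsilon>0$. Suppose that, outside a compact set, the radial sectional curvatures are at most $-\phi(\phi-1)/\rho^2$ and
\[
\ric\ge-\rho^{4\phi^2-6\phi-\varepsilon}.
\]
If $B_0<\frac12((n-1)\phi-1)$, in particular for the minimal graph equation, the asymptotic Dirichlet problem is uniquely solvable for all continuous data.
\end{corollary}

We do not claim that this exponent is optimal, nor that Theorem~\ref{ThmMain} covers the results of \cite{CHR1} and \cite{CHH} mentioned above.

We end the introduction with a word on the proofs. As in \cite{AS,HoVa,CHR}, the barrier is the sum of a radial and an angular function, and as in \cite{And}, the convexity of spheres absorbs a small perturbation. In \cite{HoVa,CHR} the angular function comes from mollification on the scale $1/b$, so that the bound for its Hessian is proportional to $b$. We use instead a smoothed minimum of distance functions from points of a much smaller sphere. The smoothing is the log-sum-exp formula familiar from convex optimization \cite{Ne}. Distance functions are convex, so only the smoothing has a cost. This cost is the logarithm of the number of points, multiplied by the square of the small angle under which they are seen.

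In Theorem~\ref{ThmSharp}, the scheme of stretching the hyperbolic metric around an axis and then exhibiting subsolutions is that of \cite{Bor2,HR}; see also \cite{Anc}. The warping function and the subsolutions are different. The earlier examples exclude all non-constant data, which we do not assert for ours.

\section{Preliminaries}\label{sec_preli}

Throughout, $\beta=1+2B_0>0$, and $c$ denotes positive constants that may change from line to line. We use the comparison principle in the following form.

\begin{Lem}\label{lem_comp}
Let $D\subset M$ be open, with closure $\bar D$ and boundary $\partial D$ taken in $\bar M$. Let $u,w\in C(\bar D)$ be a supersolution and a subsolution in $D$, respectively. If $u\ge w$ on $\partial D$, then $u\ge w$ in $D$.
\end{Lem}

\begin{proof}
By \cite[Lemma 2.1]{CHR}, a supersolution $u\in W^{1,p}(\Omega)$ dominates a subsolution $w\in W^{1,p}(\Omega)$ if $\min(u-w,0)\in W^{1,p}_0(\Omega)$. Apply this to $u+\varepsilon$ and $w$ in an open set $\Omega\Subset D$ containing the compact set $\{u+\varepsilon\le w\}$, and let $\varepsilon\to0$.
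\end{proof}

If $u$ is $C^2$ and $\nabla u\ne0$, then with $\nu=\nabla u/|\nabla u|$ we have
\begin{equation}\label{nondiv}
\cQ[u]=\cA(|\nabla u|^2)\bigl\{\Delta u+(\tau-1)\Hess u(\nu,\nu)\bigr\},
\end{equation}
where $\tau=1+2|\nabla u|^2\cB(|\nabla u|^2)$ lies in $(0,\beta]$ by \eqref{growth}.

For $x\in\bar M\setminus\{o\}$ let $v_x\in T_oM$ be the unit vector pointing to $x$. This identifies $M(\infty)$ with the unit sphere of $T_oM$, whose distance is the angle $\sphericalangle$. Under the curvature assumption of Theorem~\ref{ThmMain}, the Hessian and Rauch comparison theorems (see \cite{GW}) give
\begin{equation}\label{comparison}
\Hess\rho\ge\frac{f'(\rho)}{f(\rho)}\bigl(\met-d\rho^2\bigr),\qquad
\Bigl|\frac d{ds}v_{\gamma(s)}\Bigr|^2\le\frac{1-((\rho\circ\gamma)')^2}{f(\rho\circ\gamma)^2}
\end{equation}
for every unit speed curve $\gamma$ in $M\setminus\{o\}$. The function $f$ is convex, with $f'\ge1$ and $f(t)\le tf'(t)$.

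We need two consequences of Bishop's volume comparison theorem. First, if $\ric\ge-e^{\omega(\rho)}$ outside a compact set, with $\omega\ge0$ non-decreasing, then comparison with a space of constant curvature gives
\begin{equation}\label{vol1}
\log\Vol B(o,r)\le c\,re^{\omega(r)/2}
\end{equation}
for large $r$. Second, suppose that $\ric\ge-(n-1)b(\rho)^2$, where $b$ is smooth and positive and $b'\ge-b^2$ on $[r_0,\infty)$. Then for large $r$
\begin{equation}\label{vol2}
\log\Vol B(o,r)\le c\log r+c\int_{r_0}^rb(t)\,dt.
\end{equation}
Indeed, $\Vol B(o,r)\le c\,rf_b(r)^{n-1}$. The function $z=f_b'/f_b$ satisfies $z'=b^2-z^2$, while $(Kb)'>b^2-(Kb)^2$ on $[r_0,\infty)$ for every constant $K\ge2$. Hence $z\le Kb$ there if $K$ is large.

The following examples derive Theorem~\ref{thm1}, Corollary~\ref{cor_quad} and Theorem~\ref{ThmCHR} from Theorem~\ref{ThmMain}. In each of them $a$ is bounded, so $f'/f$ is bounded on $[1,\infty)$ and $V(r)\le c\log\Vol B(o,r)$ for large $r$.

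\begin{example}\label{ex1}
In the setting of Theorem~\ref{thm1}, choose $a\le k$ equal to $0$ on a long initial interval and to $k$ for large $t$. Then $f$ and $f'$ are comparable to $e^{kt}$ for large $t$. Thus $\phi_a=\infty$ and
\[
R(r)\le r+\frac1{2k}\log V(r)+c,
\]
so \eqref{loglog} implies \eqref{maincond}. The last assertion of Theorem~\ref{thm1} follows from \eqref{vol1}.
\end{example}

\begin{example}\label{ex2}
For Corollary~\ref{cor_quad} we choose $a$ in the same way, with $a(t)^2=\phi(\phi-1)/t^2$ for large $t$. There $f(t)=c't^\phi+c''t^{1-\phi}$ with $c'>0$. Hence $\phi_a=\phi$ and $R(r)\le c\,rV(r)^{1/(2\phi-1)}$, and \eqref{maincond} follows from
\[
\int^\infty r^{-\phi}\bigl(\log\Vol B(o,r)\bigr)^{1/(2\phi-1)}\,dr<\infty.
\]
We may assume that $m=(\phi-1)(2\phi-1)-\varepsilon/2$ is positive. Then \eqref{vol2} applies with $b(t)=t^{m-1}$ for large $t$ and gives $\log\Vol B(o,r)\le cr^m$. So the integral converges.
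\end{example}

\begin{example}\label{ex3}
Assume the hypotheses of Theorem~\ref{ThmCHR}. For large $t$ the function $z=tf'/f\ge1$ satisfies
\[
tz'=z-z^2+t^2a^2\ge(\phi_1-z)(z+\phi_1-1),
\]
whence $\phi_a\ge\phi_1$. Fix $0<\varepsilon<\min(C_4,\phi_1-1)$. By \eqref{CHRcond},
\[
b(t)\le t^{-1-\varepsilon}f'(t)\le c\bigl(t^{-1-\varepsilon}f(t)\bigr)'
\]
for large $t$, and $t^{-1-\varepsilon}f(t)$ grows at least like a positive power of $t$. So \eqref{vol2} gives $V(r)\le cr^{-1-\varepsilon}f(r)$. By convexity $(ff')(R)\ge f'(r)^2(R-r)$ for $R\ge r$, and therefore $R(r)\le r+V(r)f(r)/f'(r)$. Integrating the term $rf'/f^2$ by parts, we obtain
\[
\int_1^\infty\frac{Rf'}{f^2}\,dr\le\frac1{f(1)}+\int_1^\infty\frac{1+V}f\,dr<\infty.
\]
\end{example}

\section{Construction of a barrier}\label{sec_barrier}

In this section and the next we assume the hypotheses of Theorem~\ref{ThmMain}. Given $r\ge1$, put
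\begin{equation}\label{ellalpha}
\ell=\frac{f(r)}{2f'(r)}\le\frac r2,\qquad\alpha=\frac2{f'(r)}\le2.
\end{equation}
For $q\in\partial B(o,r)$ consider the excess
\[
E_q(x)=r+d(q,x)-\rho(x),
\]
which is smooth in $\{\rho>r\}$.

\begin{Lem}\label{lem_excess}
If $\rho(x)>r$, then
\begin{itemize}
\item[(a)] $E_q(x)\le d\bigl(q,\exp_o(rv_x)\bigr)\le2r$;
\item[(b)] $\Hess E_q\ge-\Hess\rho$ at $x$;
\item[(c)] $|\nabla E_q(x)|^2\le2f(r)^2/f(\rho(x))^2$;
\item[(d)] $E_q(x)>\ell$ whenever $\sphericalangle(v_q,v_x)\ge\alpha$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) is the triangle inequality, and (b) is the convexity of $d(q,\cdot)$. Let $\gamma\colon[0,s_1]\to M$ be the unit speed geodesic from $q$ to $x$. The function $\sigma=\rho\circ\gamma$ is convex. If $s_0$ is the last time at which $\sigma=r$, then $\sigma'\ge0$ on $[s_0,s_1]$. On this interval \eqref{comparison} gives
\[
\bigl(f(\sigma)^2(1-\sigma'^2)\bigr)'=2f(\sigma)\sigma'\bigl(f'(\sigma)(1-\sigma'^2)-f(\sigma)\sigma''\bigr)\le0,
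\]
a one-sided form of Clairaut's relation. Hence
\[
|\nabla E_q(x)|^2=2\bigl(1-\sigma'(s_1)\bigr)\le2\bigl(1-\sigma'(s_1)^2\bigr)\le\frac{2f(r)^2}{f(\rho(x))^2},
\]
which is (c).

For (d), suppose that $E_q(x)\le\ell$. The function $r+s-\sigma(s)$ is non-decreasing and goes from $0$ to $E_q(x)$. So $\sigma(s)\ge r-\ell+s>0$ and $\int_0^{s_1}(1-\sigma')\,ds\le\ell$. By convexity,
\[
f(\sigma(s))\ge f(r)+f'(r)(s-\ell)=f'(r)(\ell+s).
\]
Now \eqref{comparison}, the bound $1-\sigma'^2\le2(1-\sigma')$ and the Cauchy-Schwarz inequality yield
\[
\sphericalangle(v_q,v_x)^2\le\int_0^{s_1}2(1-\sigma')\,ds\int_0^\infty\frac{ds}{f'(r)^2(\ell+s)^2}\le\frac2{f'(r)^2}<\alpha^2.\qedhere
\]
\end{proof}

The next lemma provides the angular function. It is the only place where volume enters.

\begin{Lem}\label{lem_h}
Let $r\ge1$ and let $v_0\in T_oM$ be a unit vector. There is a smooth function $h$ on $\{\rho>r\}$ such that $h\le2r$, $|\nabla h|\le2$,
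\[
h(x)\ge\ell/2\ \text{ if }v_x=v_0,\qquad h(x)\le0\ \text{ if }\sphericalangle(v_0,v_x)\ge\alpha,
\]
and, with a constant $c_1=c_1(n)$,
\begin{equation}\label{hessh}
\Hess h\ge-\Hess\rho-c_1\frac{f'(\rho)}{f(\rho)}\met\qquad\text{in }\{\rho\ge R(r)\}.
\end{equation}
\end{Lem}

\begin{proof}
The set $\Sigma=\{q\in\partial B(o,r):\sphericalangle(v_0,v_q)\ge\alpha\}$ is non-empty since $\alpha<\pi$. Choose a maximal family $q_1,\dots,q_N\in\Sigma$ with mutual distances at least $\ell/4$. The sets $B(q_i,\ell/8)\cap B(o,r)$ are disjoint. Each contains a ball of radius $\ell/16$, whose volume is at least the Euclidean one. Therefore
\[
\log N\le c_0V(r),\qquad c_0=c_0(n)>0.
\]
Write $E_i=E_{q_i}$ and define
\[
\lambda=\frac{4c_0V(r)}\ell,\qquad h=-\frac1\lambda\log\sum_{i=1}^Ne^{-\lambda E_i}-\frac\ell4.
\]
Since $\lambda^{-1}\log N\le\ell/4$, we have
\[
\min_iE_i-\frac\ell2\le h\le\min_iE_i-\frac\ell4.
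\]
Thus $h\le2r$ by Lemma~\ref{lem_excess}(a), and $h(x)\ge\ell/2$ for $v_x=v_0$ by Lemma~\ref{lem_excess}(d). If $\sphericalangle(v_0,v_x)\ge\alpha$, then $\exp_o(rv_x)$ belongs to $\Sigma$ and so lies within $\ell/4$ of some $q_i$. Hence $h(x)\le0$ by Lemma~\ref{lem_excess}(a).

With the weights $\mu_i=e^{-\lambda E_i}/\sum_je^{-\lambda E_j}$, whose sum is $1$, we have $\nabla h=\sum_i\mu_i\nabla E_i$ and
\[
\Hess h=\sum_i\mu_i\Hess E_i-\lambda\sum_i\mu_i\,dE_i^2+\lambda\,dh^2.
\]
By Lemma~\ref{lem_excess}(b) and (c), it follows that $|\nabla h|\le2$ and
\[
\Hess h\ge-\Hess\rho-\frac{2\lambda f(r)^2}{f(\rho)^2}\met.
\]
Finally, \eqref{VR} shows that $2\lambda f(r)^2=16c_0V(r)(ff')(r)\le16c_0(ff')(\rho)$ for $\rho\ge R(r)$. This proves \eqref{hessh} with $c_1=16c_0$.
\end{proof}

We turn to the radial function. The assumption on $B_0$ says that $\beta<(n-1)\phi_a$. So we can fix $\eta\in(0,1)$ and $\phi_0\in(0,\phi_a)$ with
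\begin{equation}\label{eta}
\beta(1+2\eta)<(n-1)\phi_0.
\end{equation}

\begin{Lem}\label{lem_g}
There is a positive, non-increasing, integrable function $g\in C^1((0,\infty))$ with the following properties: $t^{1+\eta}g(t)$ is non-decreasing, and for every $t\ge R(1)$ there is $r\ge1$ with $R(r)\le t$ and $1/f(r)\le g(t)$.
\end{Lem}

\begin{proof}
For $t\ge R(1)$ let $r_t=\max\{r\ge1:R(r)\le t\}$ and $g_0(t)=1/f(r_t)$. For $t<R(1)$ let $g_0(t)=1/f(1)$. Then $g_0$ is non-increasing. Since $r>r_t$ implies $t<R(r)$, Fubini's theorem and \eqref{maincond} give
\[
\int_{R(1)}^\infty g_0(t)\,dt=\int_{R(1)}^\infty\int_{r_t}^\infty\frac{f'(r)}{f(r)^2}\,dr\,dt\le\int_1^\infty\frac{R(r)f'(r)}{f(r)^2}\,dr<\infty.
\]
The average
\[
Jg_0(t)=(1+\eta)\int_0^1s^\eta g_0(st)\,ds=\frac{1+\eta}{t^{1+\eta}}\int_0^ts^\eta g_0(s)\,ds
\]
is continuous, non-increasing and at least $g_0$. Its integral is $(1+1/\eta)\int_0^\infty g_0$, and $t^{1+\eta}Jg_0(t)$ is non-decreasing. The function $g=J(Jg_0)$ is in addition $C^1$.
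\end{proof}

Put
\[
\psi(t)=\int_t^\infty g(s)\,ds,
\]
and fix $T\ge2R(1)$ such that $sf'(s)/f(s)\ge\phi_0$ for $s\ge T/2$. Our barriers live on bounded pieces of cones.

\begin{Lem}\label{supsol}
There is $\varepsilon>0$ with the following property. For every $x_1\in M$ with $t=\rho(x_1)\ge T$ there are $\alpha>0$ and a $C^2$ function $\varphi$, defined near the closure of
\[
D=\{x\in M:t/2<\rho(x)<2t,\ \sphericalangle(v_{x_1},v_x)<\alpha\},
\]
such that
\begin{itemize}
\item[(a)] $\varphi\ge0$ in $\bar D$ and $\varphi\ge\psi\circ\rho$ on $\partial D$;
\item[(b)] $\varphi(x_1)\le\psi(t)-\varepsilon\alpha/32$;
\item[(c)] $A\varphi$ is a supersolution in $D$ for every constant $A>0$.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem_g} there is $r\ge1$ with
\begin{equation}\label{choice_r}
r<R(r)\le t/2,\qquad1/f(r)\le g(t/2)\le4g(t).
\end{equation}
Take $\ell$ and $\alpha$ from \eqref{ellalpha}, and $h$ from Lemma~\ref{lem_h} with $v_0=v_{x_1}$. Define
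\[
\tilde g(s)=g(s)\Bigl(\frac ts\Bigr)^\eta,\qquad\tilde\psi(s)=\psi(t)-\int_t^s\tilde g(z)\,dz,\qquad\varphi=\tilde\psi\circ\rho-\varepsilon g(t)h.
\]

(a) We have
\[
\tilde\psi(s)-\psi(s)=\int_t^sg(z)\bigl(1-(t/z)^\eta\bigr)\,dz\ge0.
\]
Since $g\ge g(t)/4$ on $[t/2,2t]$, this difference is at least $c_2tg(t)$ at $s=t/2$ and at $s=2t$, where $c_2=c_2(\eta)>0$. Moreover, $h\le2r\le t$ and $\psi(2t)\ge tg(3t)\ge tg(t)/9$. Let $\varepsilon\le\min(c_2,1/32)$. Then $\varphi\ge0$ in $\bar D$, and $\varphi\ge\psi\circ\rho$ on the two spherical parts of $\partial D$. On the rest of $\partial D$ the same inequality holds because $h\le0$ there.

(b) By \eqref{choice_r}, $\alpha=4\ell/f(r)\le16\ell g(t)$. Hence $g(t)h(x_1)\ge g(t)\ell/2\ge\alpha/32$.

(c) On $[t/2,2t]$ we have $\tilde g\ge g(t)/8$ and
\[
-\frac{\tilde g'(s)}{\tilde g(s)}\le\frac{1+2\eta}s\le\frac{1+2\eta}{\phi_0}\,\frac{f'(s)}{f(s)}.
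\]
Thus $\kappa=\varepsilon g(t)/\tilde g(\rho)$ takes values in $(0,8\varepsilon]$ on $D$. The gradient
\[
\nabla\varphi=-\tilde g(\rho)(\nabla\rho+\kappa\nabla h)
\]
does not vanish, and its direction $\nu$ satisfies $|\nu+\nabla\rho|\le32\varepsilon$. Since $\rho\ge R(r)$ in $D$, we can use \eqref{hessh} and then \eqref{comparison} to get
\begin{align*}
\frac{\Hess\varphi}{\tilde g(\rho)}
&\le-(1-\kappa)\Hess\rho+\frac{f'(\rho)}{f(\rho)}\Bigl(\frac{1+2\eta}{\phi_0}\,d\rho^2+c_1\kappa\met\Bigr)\\
&\le\frac{f'(\rho)}{f(\rho)}\Bigl[-\bigl(\met-d\rho^2\bigr)+\frac{1+2\eta}{\phi_0}\,d\rho^2+8(1+c_1)\varepsilon\met\Bigr].
\end{align*}
For every $\tau\in(0,\beta]$ the linear functional $S\mapsto\tr S+(\tau-1)S(\nu,\nu)$ is monotone on symmetric bilinear forms. On the form in square brackets its value is at most
\[
-(n-1)+\frac{\beta(1+2\eta)}{\phi_0}+c\,\varepsilon,\qquad c=c(n,\beta,\phi_0).
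\]
By \eqref{eta} this is negative for a small $\varepsilon$ independent of $x_1$. Now \eqref{nondiv} gives $\cQ[A\varphi]<0$ for all $A>0$.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{Proof_main}

Extend the data $\theta$ continuously to $\bar M$ by $\theta(x)=\min(1,\rho(x))\,\theta(v_x)$. By (A) there are solutions $u_k\in C(\bar\Omega_k)$ with $u_k=\theta$ on $\partial\Omega_k$, and $|u_k|\le\max|\theta|$ by Lemma~\ref{lem_comp}.

Assume first that $\theta$ is $L$-Lipschitz on $M(\infty)$ with respect to $\sphericalangle$. With $\varepsilon$ from Lemma~\ref{supsol}, choose $A$ such that
\[
A>32L/\varepsilon,\qquad A\psi(T)\ge2\max|\theta|.
\]
We claim that, for every $k$,
\begin{equation}\label{apriori}
|u_k-\theta|\le A\,\psi\circ\rho\quad\text{in }\bar\Omega_k.
\end{equation}
As $-u_k$ is also a solution, it is enough to bound $u_k-\theta$ from above. Suppose that
\[
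S=\max_{\bar\Omega_k}\,(u_k-\theta-A\,\psi\circ\rho)>0,
\]
and let $x_1$ be a maximum point. Then $x_1\in\Omega_k$, and $t=\rho(x_1)>T$ by the choice of $A$. Take $\alpha$, $D$ and $\varphi$ from Lemma~\ref{supsol}, and consider the supersolution
\[
w=A\varphi+\theta(x_1)+L\alpha+S.
\]
Since $\rho>1$ in $\bar D$, we have $\theta\le\theta(x_1)+L\alpha$ there. By Lemma~\ref{supsol}(a),
\[
w\ge A\,\psi\circ\rho+\theta+S\ge u_k\ \text{ on }\partial D\cap\bar\Omega_k,\qquad w\ge\theta=u_k\ \text{ on }\bar D\cap\partial\Omega_k.
\]
Hence $w\ge u_k$ in $D\cap\Omega_k$ by Lemma~\ref{lem_comp}. But Lemma~\ref{supsol}(b) gives
\[
w(x_1)\le A\psi(t)+\theta(x_1)+S-\Bigl(\frac{A\varepsilon}{32}-L\Bigr)\alpha<u_k(x_1).
\]
This contradiction proves \eqref{apriori}.

Now let $\theta$ be merely continuous. By (B) and a diagonal argument, a subsequence of $(u_k)$ converges locally uniformly to a solution $u\in C(M)$. Given $\delta>0$, choose Lipschitz data $\hat\theta$ with $|\theta-\hat\theta|\le\delta$, and let $\hat u_k$ be the corresponding solutions. Then $|u_k-\hat u_k|\le\delta$ by Lemma~\ref{lem_comp}. Applying \eqref{apriori} to $\hat u_k$ and passing to the limit, we find
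\[
|u-\theta|\le2\delta+A_\delta\,\psi\circ\rho\quad\text{in }M
\]
for some constant $A_\delta$. Since $\psi(t)\to0$ as $t\to\infty$ and $\delta$ is arbitrary, $u$ extends continuously to $\bar M$ with boundary values $\theta$. Uniqueness follows from Lemma~\ref{lem_comp} with $D=M$. \qed

\section{Proof of Theorem \ref{ThmSharp}}\label{Proof_sharp}

In this section $M=\R^{n-1}\times(0,\infty)$, and $x$ and $y$ denote coordinates: $x\ge0$ is the Euclidean norm in $\R^{n-1}$ and $y>0$ is the height. The metric will be
\begin{equation}\label{metric}
ds^2=ds_0^2+H^2\,ds^2_{\mathbb S^{n-2}},\qquad ds_0^2=\frac{dx^2+dy^2}{y^2},\qquad H=\frac Fy,\qquad F=x-1+e^W,
\end{equation}
where $W=W(x,y)\ge0$ is smooth and supported in $\{x\ge1/2,\ y\le1/2\}$. The choice $W=0$ gives $\hyp^n$. So the metric is smooth along the axis $x=0$, and it is complete because it dominates the hyperbolic one.

Let $o$ be the point $x=0$, $y=1$. The planes through the axis are totally geodesic and carry the hyperbolic metric. Hence the geodesics from $o$ and the function $\rho$ are those of $\hyp^n$; in particular $y\ge e^{-\rho}$. Once we know that $\sect\le-1$, it follows that $\bar M$ and its topology are also those of $\hyp^n$. Operators with subscript $0$ refer to $ds_0^2$.

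\subsection*{The function $W$}
Put $N_0=0$ and $N_i=128i+\lfloor\omega(i\log2)/256\rfloor$ for $i\ge1$. Define
\[
\delta_k=2^{-i}\quad\text{for }N_{i-1}<k\le N_i.
\]
Every value $2^{-i}$ is taken at least $128$ times, so
\begin{equation}\label{delta}
\delta_k\ge\delta_{k+1}\ge\delta_{k+2}\ge\tfrac12\delta_k,\qquad\delta_j\ge\tfrac12\delta_ke^{-(j-k)/128}\quad(j\ge k).
\end{equation}
The divergence of $\int^\infty e^{-r}\omega(r)\,dr$ gives $\sum_k\delta_k=\frac12\sum_i2^{-i}N_i=\infty$.

We define finite blocks $I_1,I_2,\dots$ of consecutive integers by induction, starting from $k_1=1$. Given the first element $k_m$ of $I_m$, set
\[
\xi_{k_m}=1,\qquad\xi_{k+1}=\xi_k+\delta_k/16,
\]
and end the block as soon as two of the points $\xi_k$ exceed $2$. This happens because $\sum\delta_k=\infty$.

Take the piecewise linear function with value $j-k_m$ at $\xi_j$, $j\in I_m$, and round off each interior corner $\xi_j$ by mollifying on the scale $\delta_j/64$. By \eqref{delta} this gives a smooth function $s=s_m$ with $s(1)=0$ and
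\begin{equation}\label{s}
|s-(j-k_m)|\le2,\qquad\frac8{\delta_j}\le s'\le\frac{32}{\delta_j},\qquad|s''|\le\frac c{\delta_j^2}\qquad\text{on }[\xi_j,\xi_{j+1}],
\end{equation}
where $c$ is an absolute constant. Put $y_m=\delta_{k_m}/32$, and choose $k_{m+1}>\max I_m$ so large that
\begin{equation}\label{gap}
\delta_{k_{m+1}}<y_me^{-16s_m(2)}.
\end{equation}

Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1/2,\infty)$. With $\Lambda=e^{32}$ and $I=\bigcup_mI_m$, define
\[
W=\sum_{k\in I}\Lambda^k\chi(q_k),\qquad q_k=1-\frac{(x-\xi_k)^2+y^2}{\delta_k^2}.
\]
The $k$th term is supported in the half-disc of radius $\delta_k\le1/2$ about $(\xi_k,0)$. So the sum is locally finite and has the required support. From now on, sums over $k$ are restricted to $k\in I$.

\subsection*{Curvature bounds}
By the warped product formulas \cite{BO}, the eigenvalues of the curvature operator of \eqref{metric} are $-1$, the eigenvalues of $-\Hess_0H/H$ and, if $n\ge4$, the number $(1-|\nabla H|^2)/H^2$. Every sectional curvature lies between the least and the greatest of these.

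For any function $G(x,y)$, a direct computation gives
\[
\Hess_0\frac Gy=\frac Gy\,ds_0^2+\frac1y\,\cL G,\qquad\cL G=D^2G-\frac{G_y}y(dx^2+dy^2),
\]
where $D^2$ is the Euclidean Hessian. The operator $\cL$ annihilates $1$, $x$ and $x^2+y^2$, and hence every $q_k$. It also obeys the chain rule $\cL(\chi(G))=\chi'(G)\cL G+\chi''(G)\,dG^2$. Therefore
\begin{equation}\label{hessH}
\frac{\Hess_0H}H=ds_0^2+\frac{e^W}F\Bigl(dW^2+\sum_k\Lambda^k\chi''(q_k)\,dq_k^2\Bigr)\ge ds_0^2.
\end{equation}
Along a unit speed geodesic leaving the axis orthogonally, we have $H(0)=0$, $H'(0)=1$ and $H''\ge H$. So $H'^2-H^2$ is non-decreasing, and $|\nabla H|^2\ge1+H^2$. Thus $\sect\le-1$.

Outside the support of $W$ the curvature is $-1$. On the support, $F\ge e^W/2$. On the $k$th half-disc, $|\nabla q_k|\le2$ and $\delta_k\ge y\ge e^{-\rho}$. So only the indices
\[
k\le N:=\frac{128\rho}{\log2}+\frac{\omega(\rho)}{256}
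\]
contribute at a given point. Hence $|\nabla W|+|\nabla\log H|\le c\Lambda^N$, and together with \eqref{hessH} this gives
\[
|\sect|\le c\Lambda^{2N}\le c\exp\bigl(c\rho+\omega(\rho)/4\bigr).
\]
As $\omega(r)/r\to\infty$, the right side is at most $e^{\omega(\rho)}$ for large $\rho$. In view of \eqref{vol1}, this proves (a).

\subsection*{Subsolutions}
Fix $m$, write $s=s_m$, and define for $1\le x\le2$
\[
w_1=\frac y{y_m}\,e^{s(x)/128},\qquad w_2=\frac{y_m}y\,e^{-16s(x)},\qquad w=1-w_1-w_2.
\]
Let $U_m=\{1<x<2,\ w>0\}\Subset M$. We show that, for a given operator $\cQ$, the function $w$ is a subsolution in $U_m$ when $m$ is large.

Consider a point of $U_m$, and let $j\in I_m$ satisfy $\xi_j\le x<\xi_{j+1}$. Then $j+2\in I_m$. Since $w_1,w_2<1$, it follows from \eqref{delta} and \eqref{s} that
\begin{equation}\label{tube}
y_me^{-16s}<y<y_me^{-s/128}\le\delta_j/8.
\end{equation}
By \eqref{gap}, the blocks after $I_m$ do not contribute to $W$ at this point. With $p_k=2\Lambda^k\chi'(q_k)/\delta_k^2\ge0$ and $P=\sum_kp_k$, we have
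\[
W_x=\sum_kp_k(\xi_k-x),\qquad W_y=-yP.
\]
Both $y$ and $|\xi_{j+2}-x|$ are at most $\delta_j/8\le\delta_{j+2}/4$. So $\chi'(q_{j+2})=1$ and $P\ge2\Lambda^{j+2}/\delta_j^2$. Using \eqref{tube} and \eqref{s}, we get
\begin{equation}\label{drift}
y^2P\ge\frac{2y_m^2}{\delta_j^2}\,\Lambda^{j+2-s}\ge2^{-9}\Lambda^{k_m}.
\end{equation}

If $p_k\ne0$, then $|\xi_k-x|\le\delta_k$. For $k\le j+1$ we have $\delta_k\ge\delta_j/2$, and therefore
\[
\sum_{k\le j+1}p_k\le\frac{16\Lambda^{j+1}}{\delta_j^2}\le\frac{8P}\Lambda,\qquad
\sum_{k\le j+1}p_k|\xi_k-x|\le\frac{8\Lambda^{j+1}}{\delta_j}\le\frac{4\delta_jP}\Lambda.
\]
The indices $k\ge j+2$ with $p_k\ne0$ belong to $I_m$ and satisfy $\delta_j/32\le\xi_k-x\le\delta_j$. Consequently $\delta_jP/64\le W_x\le2\delta_jP$, and \eqref{s} gives $P/8\le s'W_x\le64P$. It follows that
\begin{equation}\label{inner}
\begin{split}
\langle\nabla W,\nabla w\rangle&=y^2w_1\Bigl(P-\frac{s'W_x}{128}\Bigr)+y^2w_2\bigl(16s'W_x-P\bigr)\\
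&\ge\tfrac12y^2P\,(w_1+w_2).
\end{split}
\end{equation}
In particular $\nabla w\ne0$.

By \eqref{s} and \eqref{tube}, the quantities $ys'$ and $y^2s''$ are bounded by absolute constants. So the gradients and Hessians of $\log w_1$ and $\log w_2$ with respect to $ds_0^2$ are bounded, and
\[
|\nabla w|+\|\Hess_0w\|\le c\,(w_1+w_2).
\]
Furthermore,
\[
\Delta w=\Delta_0w+(n-2)\Bigl\langle\frac{e^W}F\nabla W+\frac{\nabla x}F-\frac{\nabla y}y,\nabla w\Bigr\rangle,
\]
and $\Hess w(\nu,\nu)=\Hess_0w(\nu,\nu)$ for $\nu=\nabla w/|\nabla w|$. In $U_m$ we have $e^W/F\ge1/2$, $|\nabla x|/F\le1$ and $|\nabla y|/y=1$. Inserting \eqref{inner} and \eqref{drift} into \eqref{nondiv}, we arrive at
\[
\frac{\cQ[w]}{\cA(|\nabla w|^2)}\ge(w_1+w_2)\bigl(2^{-11}(n-2)\Lambda^{k_m}-c(n,\beta)\bigr).
\]
Since $n\ge3$, this is positive for all large $m$.

\subsection*{Nonsolvability}
Choose a continuous function $\theta\ge0$ on $M(\infty)=\R^{n-1}\cup\{\infty\}$ with $\theta=0$ on $\{x=3/2\}$ and $\theta=2$ on $\{x=2\}$. Suppose that $u\in C(\bar M)$ is a solution with these boundary values. Then $u\ge0$ by Lemma~\ref{lem_comp}. By continuity, $u\ge1$ on $\{x=2,\ y\le y_m\}$ for large $m$.

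On $\{x=1\}$ we have $w_1w_2=1$, so $w\le-1$ there. Hence at every point of $\partial U_m$ either $w=0$, or else $x=2$, $y\le y_m$ and $w<1$. Thus $u\ge w$ on $\partial U_m$, and Lemma~\ref{lem_comp} gives $u\ge w$ in $U_m$ for large $m$.

Finally, take a point $z_m\in M$ with $x=3/2$ and $y=y_me^{-8s_m(3/2)}$. By \eqref{s} we have $s_m(3/2)\ge8$, so $w_1,w_2\le e^{-56}$ at $z_m$. Therefore $z_m\in U_m$ and $u(z_m)\ge1/2$ for large $m$. On the other hand, the points $z_m$ accumulate only on $\{x=3/2\}\subset M(\infty)$, where $u=0$. This contradiction proves (b). \qed

\end{document}
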